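\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bK}{\mathbf K}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
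\newcommand{\tT}{\widetilde T}
\newcommand{\fy}{\mathfrak y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Hilton--Milner theorem for $2$-transitive groups]
{A Hilton--Milner theorem for almost simple $2$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meagher, Spiga and Tiep proved that an intersecting set in a $2$-transitive
group $G$ of degree $n$ has at most $|G|/n$ elements. For all but finitely many
almost simple $2$-transitive groups, we determine the exact size and the
structure of the largest intersecting sets that lie in no coset of the
stabiliser of a point or, in the linear case, of a hyperplane. We also show that
every intersecting set lies in one such coset, apart from at most
$|G|/n^{1+\eta}$ of its elements, where $\eta>0$ is an absolute constant.
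\end{abstract}

\maketitle

\section{General results}

For $n>2k$, the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} says that the largest
intersecting families of $k$-subsets of an $n$-set are the stars. Hilton and
Milner~\cite{HM} found a largest intersecting family contained in no star: take
one set outside a star, together with all members of the star that meet it. We
prove the corresponding result for almost simple $2$-transitive groups.

Let $G$ be $2$-transitive on a set $\Omega$ of size $n$, acting on the left, and
let $\cD$ be its set of derangements. A subset $S$ of $G$ is \emph{intersecting}
if $S^{-1}S\cap\cD=\emptyset$. Meagher, Spiga and Tiep~\cite{MST} proved that
then $|S|\le |G|/n$.

If $G$ has socle $\PSL_m(q)$ with $m\ge3$, acting on projective points, let
$\Lambda$ be the set of all points and hyperplanes. Otherwise let
$\Lambda=\Omega$. The \emph{canonical sets} are the sets
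$C(x,y)=\{g\in G\mid gx=y\}$, with $x,y$ in the same orbit on $\Lambda$. They have
size $|G|/n$. They are intersecting, because a collineation fixes equally many
points and hyperplanes. For a canonical set $C$ and $g\in G\setminus C$, put
\[
N_C(g)=\{x\in C\mid g^{-1}x\in\cD\}.
\]
Put $[g]_C=\{g\}$, unless $G=\PSL_m(2)$. In that case, if $C=C(\alpha,\alpha')$
for points $\alpha,\alpha'$, put $[g]_C=gR$. Here $R$ is the group, of order
$2^{m-2}$, of the transvections with centre $\alpha+g^{-1}\alpha'$ that fix
$\alpha$. For hyperplanes use the dual definition.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $G$ be an
almost simple $2$-transitive group of degree $n\ge n_0$, and let $S\subseteq G$
be an intersecting set contained in no canonical set. Then
\[
|S|\le\frac{|G|}{n}-\frac{|\cD|}{n-1}+
\begin{cases}(n+1)/4&\text{if }G=\PSL_m(2),\\ 1&\text{otherwise.}\end{cases}
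\]
Equality holds if and only if $S=(C\setminus N_C(g))\cup[g]_C$ for a canonical
set $C$ and some $g\notin C$.
\end{theorem}

For example, the bound for $\Sz(q)$ is $q(q^2-1)/2+1$. The ratio $|\cD|/|G|$ is
bounded away from zero (Lemma~\ref{der}). So there is an absolute $c<1$ such
that, for $n\ge n_0$, every intersecting set larger than $c|G|/n$ lies in a
canonical set. The main step towards Theorem~\ref{main} describes much smaller
sets as well.

\begin{theorem}\label{stab}
There are absolute constants $\eta>0$ and $n_0$ such that, for every almost
simple $2$-transitive group $G$ of degree $n\ge n_0$ and every intersecting set
$S\subseteq G$, some canonical set $C$ satisfies
$|S\setminus C|\le |G|/n^{1+\eta}$.
\end{theorem}

\subsection{Earlier results for permutation groups}
Meagher and Sin~\cite{MS} proved the conjecture of~\cite{MST} that the
characteristic vector of a maximum intersecting set is a linear combination of
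those of the cosets of point stabilisers. The maximum sets have been classified
for $\PGL_m(q)$ by Spiga~\cite{Sp}, for $\PSL_2(q)$ by Long, Plaza, Sin and
Xiang~\cite{LPSX}, and for $3$-transitive groups by work completed by
Pantangi~\cite{Pa}. These results concern sets of size exactly $|G|/n$.

For smaller sets, Cameron and Ku~\cite{CK} conjectured a Hilton--Milner theorem
for $\Sym(n)$. Ellis proved it for large $n$, together with its analogue for
$\Alt(n)$ \cite{El1,El2}, so these two cases of Theorem~\ref{main} are his.
Plaza~\cite{Pl} proved a stability theorem for $\PGL_2(q)$, and
Adriaensen~\cite[Corollary~6.6]{Ad} showed that an intersecting set in
$\PGL_2(q)$ of size at least $q^2/\sqrt2+2\sqrt2\,q+8$ lies in a canonical set.
Related results for linear maps over a fixed field are in~\cite{EKL}. We know of
no earlier stability theorem for the $2$-transitive actions of the unitary,
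Suzuki, Ree or symplectic groups.

\subsection{Comments on Theorem~\ref{main} and plan of the paper}
We do not compute $n_0$ or $\eta$. Some restriction on $n$ is needed. In
$\mathrm{P\Gamma L}_2(8)$ of degree $28$ all derangements lie in the
socle~\cite{MS}, so one may use different canonical sets in its three cosets.
Affine groups must also be excluded from Theorem~\ref{stab}: the maps
$x\mapsto ax+a^2$ form a maximum intersecting set of $\mathrm{AGL}_1(q)$ that
meets each canonical set at most twice.

Section~\ref{chars} contains two general lemmas. Section~\ref{red} reduces both
theorems to two properties, (A) and (B). These are proved in
Section~\ref{rankone} for the groups of Lie rank one and in Section~\ref{large}
for the other groups.

Rank one is the hardest case. We first force a large part of $S$ into a
subvariety with the dimension of a Borel subgroup. For this we use Xu's
idea~\cite{Xu}, developed by Fouvry, Kowalski, Michel and Sawin~\cite{FKMS}, that
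moment bounds stratify a character sum. We then identify the subvariety, with the
help of a form of Gerstenhaber's bound for nilpotent subspaces due to Draisma,
Kraft and Kuttler~\cite{DKK}. Section~\ref{large} uses a moment argument in the
spirit of~\cite{EFF,EKL}.

\section{Some character theory}\label{chars}

From now on $n$ is sufficiently large. We write $X\ll Y$ for $X=O(Y)$, and $\E$
for an average. The socle $T$ of $G$ is $2$-transitive and appears in
Table~\ref{tab}; see~\cite[Table~1]{MST}.

\begin{table}[ht]
\begin{tabular}{ccc}\hline
Line&$T$&$n$\\\hline
1&$\Alt(n)$&$n$\\
2&$\PSL_m(q)$, $m\ge3$&$(q^m-1)/(q-1)$\\
3&$\Sp_{2m}(2)$&$2^{m-1}(2^m\pm1)$\\
4&$\PSL_2(q)$&$q+1$\\
5&$\PSU_3(q)$&$q^3+1$\\
6&$\Sz(q)$&$q^2+1$\\
7&$\Ree(q)$&$q^3+1$\\\hline
\end{tabular}
\caption{The infinite families}\label{tab}
\end{table}

Let $H=T_\alpha$ and $K=T_{\alpha\beta}$ for distinct $\alpha,\beta\in\Omega$,
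and let $\psi=\fix-1\in\Irr(T)$. We use the following standard facts. The degree
bounds follow from~\cite{LS} and Clifford's theorem.
\begin{description}
\item[(F1)] $|G:T|=n^{o(1)}$. Non-principal irreducible characters of $T$ have
degree $\gg n^{2/3}$, and non-linear ones of $H$ have degree $\gg n^{1/3}$. The
derived group $H'$ is transitive on $\Omega\setminus\{\alpha\}$.
\item[(F2)] In lines 1--3, $K$ has at most four orbits on $\Omega$. In lines
4--7, $H=U\rtimes K$ with $U$ regular on $\Omega\setminus\{\alpha\}$, and $U$ has
a characteristic series with at most three factors, on each of which $K$ has
$O(1)$ orbits.
\item[(F3)] For distinct $x,y\in\Lambda$, the $T_x$-orbit of $y$ has length
$\gg n^{1/2}$.
\end{description}
For $\emptyset\ne A\subseteq T$, let $\widehat A(\chi)$ be the average over $A$
of a unitary representation affording $\chi$. With the Hilbert--Schmidt inner
product and norm,
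\begin{equation}\label{pars}
\E_{a\in A,\,b\in B}\,\chi(a^{-1}b)=\langle\widehat A(\chi),\widehat B(\chi)\rangle,
\qquad
\sum_{\chi\in\Irr(T)}\chi(1)\|\widehat A(\chi)\|^2=\frac{|T|}{|A|}.
\end{equation}

\begin{lemma}\label{der}
Let $\varphi\in G$ and $K_\varphi=T\varphi\cap G_{\alpha\beta}$. Then
$\E_{K_\varphi}\fix^{1/3}\ll1$, and the proportion $\delta_\varphi$ of
derangements in $T\varphi$ satisfies $1\ll\delta_\varphi\le1/2$.
\end{lemma}
\begin{proof}
The mean number of fixed points of a coset of $K$ is at most the number of
$K$-orbits. This gives the first claim in lines 1--3. In lines 4--7,
$\fix(k)-1=|C_U(k)|$ is at most the product of the numbers of fixed points of $k$
on the factors in (F2), and H\"older's inequality applies. Since
$\E_{T\varphi}\fix=1$, double counting gives
\[
\delta_\varphi=\E_{T\varphi}\max(\fix-1,0)=\E_{K_\varphi}(1/\fix).
\]
This is at most $1/2$, and it is $\gg1$ by Jensen's inequality.
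\end{proof}

\begin{lemma}\label{cross}
Let $C_1\ne C_2$ be canonical sets. For $i=1,2$, let $A_i\subseteq C_i$ lie in a
single coset of $T$ and have size at least $n^{-1/40}|T|/n$. Then $A_1^{-1}A_2$
contains a derangement.
\end{lemma}
\begin{proof}
After a left translation, $A_1\subseteq T_x$ and $A_2=\varphi A_3$ with
$A_3\subseteq T_y$, where $x,y\in\Lambda$ and $(y,\varphi y)\ne(x,x)$. In a
representation of $T$, let $P_x$ be the orthogonal projection onto the fixed
space of $T_x'$. For a family $X=(X_\chi)_{\chi\in\Irr(T)}$ of matrices put
$\|X\|_4=(\sum_\chi\|X_\chi\|^4)^{1/4}$.

We first work with $H=T_x$, passing to the action on hyperplanes if necessary.
For $\rho\in\Irr(H)$ we have $\E_K|\rho|^2=\E_H(\fix-1)|\rho|^2$. Separate the
elements with $\fix>\rho(1)$ and apply Lemma~\ref{der} to them. Mackey's formula
then gives
\[
\langle\Ind\rho,\Ind\rho\rangle\le1+\E_K|\rho|^2\ll\rho(1)^{5/3}.
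\]
Now $\|\widehat A_1(\chi)\|^2=\sum_\rho\langle\Ind\rho,\chi\rangle
\|\widehat A_1(\rho)\|^2$, and $P_x$ selects the linear $\rho$. Minkowski's
inequality, \eqref{pars} for $H$, and (F1) yield
\begin{equation}\label{four}
\|P_x\widehat A_1\|_4\ll n^{1/80},\qquad
\|(1-P_x)\widehat A_1\|_4\ll n^{1/80-1/36}.
\end{equation}
The same holds for $A_3$ and $P_y$.

As $H=H'K$, a linear character of $H$ is determined by its restriction to $K$. By
Mackey's formula, $\sum_{\lambda'}\langle\Ind\lambda,\Ind\lambda'\rangle\le2$,
where $\lambda,\lambda'$ are linear. So $P_x$ has rank at most $2$ in each
irreducible representation $\chi$. By Schur's lemma the $P_z$, for $z$ in an
orbit on $\Lambda$, sum to a scalar at most $2n/\chi(1)$. Hence (F1) and (F3)
give
\begin{equation}\label{angle}
\|P_xP_z\|^2=\tr(P_xP_z)\ll n^{-1/6}\qquad(z\ne x,\ \chi\ne1).
\end{equation}

Extend each $\varphi$-invariant $\chi\in\Irr(T)$ to $\langle T,\varphi\rangle$.
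On $T\varphi$ these extensions form an orthonormal basis of the functions
invariant under $T$-conjugation. So
$w=1_{\cD}/\delta_\varphi=\sum w_\chi\chi$ on $T\varphi$, with $w_1=1$ and
$\sum|w_\chi|^2\ll1$. Thus
\[
\E\,w(a_1^{-1}a_2)=1+\sum_{\chi\ne1}w_\chi
\langle\widehat A_1(\chi),\varphi\widehat A_3(\chi)\rangle .
\]
Split $\widehat A_1$ and $\widehat A_3$ using $P_x$ and $P_y$, with which they
respectively commute. We have
$\varphi P_y\widehat A_3=P_{\varphi y}\varphi\widehat A_3P_y$, so
\eqref{angle}, with $z=y$ or $z=\varphi y$, saves a factor $n^{-1/12}$ in the
term involving both projections. By H\"older's inequality and \eqref{four}, the
whole sum is $O(n^{1/40-1/36})=o(1)$. So the average of $w$ is positive.
\end{proof}

\section{Two reductions}\label{red}

We shall prove the following for every line of Table~\ref{tab}.
\begin{description}
\item[(A)] There is an absolute $\eta>0$ such that every intersecting set
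$S\subseteq T$ with $|S|\ge n^{-\eta}|T|/n$ has at least $n^{-1/40}|T|/n$
elements in some canonical set.
\item[(B)] Let $C$ be canonical, and let $g,g'\notin C$ with $g'\notin[g]_C$. In
line 1 assume that $g^{-1}g'$ moves at least $n/2$ points. Then
$|N_C(g)\mathbin{\triangle}N_C(g')|\gg|T|/n$.
\end{description}

\begin{proposition}
Property \textup{(A)} implies Theorem~$\ref{stab}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{cross}, at most one canonical set contains $n^{-1/40}|T|/n$
elements of $S$ from a single coset of $T$. Let $C$ be this set, or any canonical
set if there is none. Applying (A) to translates shows that $S\setminus C$ has
fewer than $n^{-\eta}|T|/n$ elements in each coset of $T$.
\end{proof}

When discussing $N_C$ we may assume, by duality and translation, that
$C=G_\alpha$ with $\alpha\in\Omega$. For $g,g'\notin C$ put
\begin{equation}\label{norm}
\beta=g^{-1}\alpha,\qquad u=g^{-1}g',\qquad\text{so that }
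\alpha\ne\beta\text{ and }u\alpha\ne\beta.
\end{equation}
The map $x\mapsto z=g^{-1}x$ identifies $C$ with $C(\alpha,\beta)$. It turns
$N_C(g)$ and $N_C(g')$ into the conditions $z\in\cD$ and $u^{-1}z\in\cD$. In
particular $|N_C(g)|=|\cD|/(n-1)$, by $2$-transitivity.

\begin{proposition}
Properties \textup{(A)} and \textup{(B)} imply Theorem~$\ref{main}$.
\end{proposition}
\begin{proof}
Suppose that $G=\PSL_m(2)$, $u\in R$ and $z\alpha=\beta$. The maps $z-1$ and
$z-u$ agree modulo $\langle\alpha+\beta\rangle$, and both send $\alpha$ to
$\alpha+\beta$. So they have the same image. Thus in all cases $N_C$ is constant
on $[g]_C$, and $(C\setminus N_C(g))\cup[g]_C$ is an intersecting set of the
stated size. It contains $g$ and at least $(1/2-o(1))|C|$ elements of $C$, so by
(F3) it lies in no canonical set.

Now let $S$ be as in Theorem~\ref{main}. Take $C$ from Theorem~\ref{stab}, and
take $g\in S\setminus C$. If $S\setminus C\subseteq[g]_C$, then $S$ is contained
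in the set above. Otherwise it suffices to find $g'\in S\setminus C$ with
\[
|N_C(g')\setminus N_C(g)|=|N_C(g)\setminus N_C(g')|>|S\setminus C|,
\]
since then $|S|<|C|-|N_C(g)|$. As $|S\setminus C|=o(|T|/n)$, any $g'$ to which
(B) applies will do.

There remains line 1, when every element of $g^{-1}(S\setminus C)$ moves fewer
than $n/2$ points. Then $|S\setminus C|\le n!/\lceil n/2\rceil!$. Take any
$g'\in S\setminus C$ other than $g$. Since $\alpha\ne\beta$, the permutation $u$
moves a point $\gamma\notin\{\alpha,u^{-1}\beta\}$. The assignments
$\alpha\mapsto\beta$, $\gamma\mapsto u\gamma$ extend to derangements of six
points of either parity. Adding an $(n-6)$-cycle gives
$|N_C(g)\setminus N_C(g')|\ge(n-7)!>|S\setminus C|$.
\end{proof}

\section{Groups of Lie rank one: lines 4--7 of Table~\ref{tab}}\label{rankone}

Write $T=\tT/Z(\tT)$ with $\tT=\bG^F$. Here $\bG$ is simply connected over
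$\overline{\mathbb F}_p$, and $F^2$ is the Frobenius map over $\mathbb F_{Q^2}$.
Let $\bB=\bU\bK$ be an $F$-stable Borel subgroup, with unipotent radical $\bU$
and $F$-stable maximal torus $\bK$. Put $N=\dim\bU$, $r=\dim\bK$ and $b=N+r$, and
define $c$ by $q=Q^c$:
\[
\begin{array}{c|cccc}
\text{line}&4&5&6&7\\\hline
\bG&\SL_2&\SL_3&\Sp_4&G_2\\
(N,r,c)&(1,1,1)&(3,2,1)&(4,2,2)&(6,2,2)
\end{array}
\]
In this section $B,U,K,X,Y$ denote the sets of $F$-fixed points of the
corresponding bold varieties. We identify $\Omega$ with $\cB^F$, where
$\cB=\bG/\bB$, and write $\bB_i,\bU_i$ for the groups attached to $i\in\cB$.
Distinct points of $\Omega$ are opposite. An element is \emph{regular} if its
centraliser in $\bG$ has dimension $r$. Let $\Delta$ be the hypersurface of
elements that are not regular semisimple.

\subsection{Counting elements of $\Delta$}
We use the classes and character tables in \cite{SF,Su,Wa}. We have
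$B\cap\Delta=UK_0$, where $K_0\le K$ has order $\gcd(2,q-1)$, $q+1$, $1$, $2$ in
the four lines. Every element of $\tT\cap\Delta$ is conjugate into $UK_0$. A
unipotent element of $\tT$ is irregular precisely when it is conjugate into $U'$.
Non-central elements fix at most $q+1$ points of $\Omega$.

\begin{lemma}\label{count}
Let $E,Z$ be non-empty subsets of $\tT$.
\begin{enumerate}
\item[(a)] The proportion of pairs $(x,y)\in E\times Z$ with $x^{-1}y\in\Delta$
is
\[
\ll\frac1q\Bigl(1+\frac{|B|}{\sqrt{|E||Z|}}+\vartheta\Bigr),
\]
where $\vartheta^2=(q+n/|E|)(1+|B|/|Z|)$ in lines $4,5$ and $\vartheta=0$ in
lines $6,7$. In particular, if $E^{-1}Z\subseteq\Delta$ and $|Z|\gg|B|$, then
$|E||Z|\ll|B|^2/q^2$.
\item[(b)] The number of $(x,y)\in E^2$ with $x^{-1}y\ne1$ irregular unipotent is
$\ll|E|^2/(q|K|)+|E|n/Q$.
\item[(c)] In lines $5$--$7$, if $g\in\tT\setminus B$, then $gU\cap\Delta$ has
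$O(n/q)$ elements, of which $\gg n/q$ are regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The permutation character $\theta=\Ind_{UK_0}^{\tT}1$ equals $|K:K_0|\fix$ on
$\Delta$ and vanishes elsewhere, and $|K:K_0|\gg q$. Also
$\theta=\sum_\lambda R_\lambda$, where $R_\lambda=\Ind_B^{\tT}\lambda$ and
$\lambda$ runs over the characters of the cyclic group $K/K_0$. The Weyl element
inverts this group. So the $R_\lambda$ with $\lambda^2\ne1$ are irreducible, and
each occurs twice. By \eqref{pars}, they and $R_1=1+\psi$ contribute
$O(1+|B|/\sqrt{|E||Z|})$ to $\E\,\theta(x^{-1}y)$.

A character $\lambda$ of order $2$ can occur only in lines 4 and 5. As
$|R_\lambda|\le\fix$, every $A$ satisfies
\[
\|\widehat A(R_\lambda)\|^2\le\E_{a,a'\in A}\fix(a^{-1}a')
\ll\min(q+n/|A|,\ 1+|B|/|A|).
\]
So this character contributes $O(\vartheta)$. For the last assertion, note that
$\vartheta\gg q$ forces $|E|\ll n/q^2$, while $Z\subseteq x\Delta$ gives
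$|Z|\ll|\tT|/q$; and $n|\tT|/q\ll|B|^2$ in lines 4 and 5.

(b) The character tables give $\sum_{1\ne u\in U'}\chi(u)\le C_0\chi(1)/Q$ for
every irreducible $\chi\ne1$, with $C_0$ absolute. Sum the indicator functions of
the $n$ conjugates of $U'\setminus\{1\}$. Convolution with this class function
has principal eigenvalue at most $n|U'|$, and all its other eigenvalues are at
most $C_0n/Q$. Evaluate its quadratic form at $1_E$.

(c) After conjugating, we may assume that $g$ normalises $K$. In line 5, take
$U$ upper triangular and $g$ antidiagonal. Then $\tr(gu)=a_0+a_1u_{13}$ with
$a_1\ne0$. A value $v\in\mathbb F_{q^2}$ of $u_{13}$ is taken once if $v+v^q=0$.
Otherwise it is taken $q+1$ times, with $u_{23}\ne0$; then the first basis vector
is cyclic for $gu$, so $gu$ is regular. An element of $\tT$ lies in $\Delta$
exactly when its trace is one of the $q+1$ values $2s+s^{-2}$ with $s^{q+1}=1$.
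For these, $v+v^q=0$ is an equation of degree four in $s$. The claim follows.

In lines 6 and 7, for $\lambda\ne1$ the $U$-fixed space of $R_\lambda$ has the two
distinct $K$-weights $\lambda^{\pm1}$. Since $g$ inverts $K$, we get
$\sum_uR_\lambda(gu)=0$. Hence $\sum_u\theta(gu)=\sum_u\fix(gu)=n-2$, and the sum
of $\fix$ over $gU\cap\Delta$ is $(n-2)/|K:K_0|$. As $B$ has $O(n/q)$ irregular
elements, the sum of $\fix$ over all irregular elements of $\tT$ is $O(n^2/q)$.
The $(n-1)|K|$ cosets $gU$ outside $B$ form at most two $B$-conjugacy classes, of
equal size. So irregular elements contribute only $O(n/q^2)$ in each coset.
Regular elements have $O(1)$ fixed points, and the claim follows.
\end{proof}

\subsection{The sign sheaf}
Call a variety or constructible set \emph{bounded} if, as $q$ varies, it is a
geometric fibre of a fixed family of finite type over $\mathbb Z$. For closed
subsets of $\bG^k$ this means having equations of bounded degree. By Noetherian
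induction, components, intersections and images of bounded sets are bounded, as
are the open sets obtained by spreading out a property of a generic fibre. Images
under powers of $F$ are also bounded. Implied constants may depend on the bounds.

\begin{description}
\item[(G1)] A bounded closed set has $O(1)$ maximal irreducible $F$-stable closed
subsets, all bounded. (Repeatedly replace each unstable component $\bV$ by
$\bV\cap F\bV$.) In an irreducible $F$-stable variety, a bounded dense open set
on which an $F^2$-invariant property holds may be taken $F$-stable. (Take the
union of its $F^2$-translates and intersect this with its $F$-image.)
\item[(G2)] On an irreducible $F$-stable variety of dimension $d$, the map $F$
has degree $Q^d$. Hence $c$ divides $d$.
\item[(G3)] The Grothendieck--Lefschetz trace formula holds for $F$ and
$\ell$-adic sheaves with an action of $F$. Indeed, $x\mapsto(x,Fx)$ embeds our
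variety in a product of two projective spaces, on which $F$ extends to the
bijection $(x,y)\mapsto(y,F^2x)$. This has nilpotent differential.
Varshavsky~\cite{Va} proved that the local term at a fixed point of a map $f$
equals the trace on the stalk whenever $df-1$ is invertible.
\end{description}
By Deligne's theorem~\cite{De} applied to $F^2$, the eigenvalues of $F$ on
$H^i_c$ of a sheaf of weight zero have modulus at most $Q^{i/2}$. So a bounded
variety of dimension $d$ has $O(Q^d)$ fixed points. It has $Q^d+O(Q^{d-1/2})$ if
it is irreducible and $F$-stable.

Let $W$ be the Weyl group of $\bG$, let $W^+$ be the kernel of its sign
character, and let $\pi\colon\bG\to\bK/W$ be the Steinberg map. This map is
smooth at regular elements, and these lie in finitely many Borel
subgroups~\cite{St}. Over the regular elements, $\{(z,i)\mid z\in\bB_i\}$ is
therefore the pull-back of $\bK\to\bK/W$, as it is finite and birational over
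that smooth variety. Over $\bG\setminus\Delta$ it is a $W$-torsor. Its quotient
by $W^+$ is a double cover, which defines a rank one sheaf $L$.

Let $\sigma$ be the trace function of $F$ on $L$, extended by zero on $\Delta$.
The set $\{w^{-1}F(w)\mid w\in W\}$ lies in $W^+$ and has $|W|/2$ elements. So
$F$ fixes a point in a fibre of the $W$-torsor exactly when it does so in the
double cover. That is,
\begin{equation}\label{sign}
\sigma(z)=\psi(z)\in\{\pm1\}\qquad(z\in\tT\setminus\Delta).
\end{equation}
Let $\bY\subseteq\bG$ be irreducible with $x^{-1}\bY\not\subseteq\Delta$. Write
$L_x$ for the pull-back of $L$ under $y\mapsto x^{-1}y$. Isomorphism and
triviality of such sheaves are meant geometrically, on a dense open set. If $\bY$
is bounded and $F$-stable of dimension $d$, and $x_1,\dots,x_k\in\tT$ with $k$
bounded, then
\begin{equation}\label{cancel}
\sum_{y\in Y}\prod_a\sigma(x_a^{-1}y)\ll Q^{d-1/2}
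\quad\text{unless $\textstyle\bigotimes_aL_{x_a}$ is trivial.}
\end{equation}
Below, \emph{unibranch} means that the strict henselisation is irreducible.

\begin{lemma}\label{ram}
Let $y$ be a smooth point of $\bY$ such that $z=x^{-1}y\in\Delta$ is regular, and
let $zi=i$. If $\{(y',i')\in\bY\times\cB\mid y'i'=xi'\}$ is unibranch at $(y,i)$,
then $L_x$ is ramified at $y$. The unibranch condition holds if $\bY$ is $y\bU_j$
or $y\bB_j$, with $j$ opposite to $i$.
\end{lemma}
\begin{proof}
Let $t\in\bK$ be the image of $(z,i)$. The strict henselisation at $(y,i)$ is
flat, and generically a $W_t$-torsor, over that of $\bY$ at $y$. If it is
irreducible, the local monodromy group is $W_t$, which contains a reflection. In
the last two cases the map $(y',i')\mapsto(i',y'i')$ is smooth at $(y,i)$, and our
variety is the preimage of the graph of $x$.
\end{proof}

The next lemma adapts the stratification argument of \cite{Xu,FKMS} so that only
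odd powers of $F$ are used. For odd $\nu$ the group $\bG^{F^\nu}$ belongs to the
same line as $\tT$; let $\sigma_\nu$ be its trace function.

\begin{lemma}\label{strat}
Let $\bX,\bY\subseteq\bG$ be bounded and $F$-stable, with $\bY$ irreducible of
dimension $d$. Fix positive integers $k,s$ and reals $\tau,\gamma>0$. For
$v=(y_1,\dots,y_k)\in(\bY^{F^\nu})^k$ put
\[
t_\nu(v)=\sum_{x\in\bX^{F^\nu}}\prod_a\sigma_\nu(x^{-1}y_a).
\]
Suppose that $\sum_vt_\nu(v)^{2s}\ll Q^{\nu(dk+2s\tau)}$ for all odd $\nu$. Then
$|t_1|\ll Q^{\tau+\gamma/(2s)}$ outside a bounded closed subset of $\bY^k$ of
codimension at least $\gamma$.
\end{lemma}
\begin{proof}
By (G3), $t_\nu$ is the alternating trace of $F^\nu$ on the compactly supported
cohomology sheaves of a bounded family over $\bY^k$. These are mixed~\cite{De}.
By constructibility and base change, they have bounded rank and are lisse on the
strata of a bounded stratification. By (G1), $Y^k$ is covered by $O(1)$ bounded,
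smooth, irreducible, $F$-stable, locally closed sets $\bV$ on which they are
lisse. Fix one of codimension less than $\gamma$, and put
$\Theta=Q^{\tau+\gamma/(2s)}$. By H\"older's inequality, the mean of $t_\nu^2$ on
$\bV^{F^\nu}$ is $O(\Theta^{2\nu})$.

Take composition factors on $\bV$, as sheaves with an action of $F$. By Clifford
theory, a factor is either geometrically irreducible, or a sum of $e>1$ isotypic
parts permuted cyclically by $F$. Let $M$ be an even multiple of all these $e$.
For $\nu\equiv1\pmod M$ the factors of the second kind have trace zero. Those of
the first kind are pure, and two that are geometrically isomorphic differ by a
scalar twist. For these $\nu$ we therefore have
\[
t_\nu=\sum_\rho a_\rho(\nu)\,t_{\rho,\nu},\qquad
a_\rho(\nu)=\sum_j\pm\lambda_{\rho,j}^\nu,
\]
with $O(1)$ terms in all. Here the $t_{\rho,\nu}$ are the trace functions of
geometrically irreducible sheaves of weight zero, no two geometrically
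isomorphic.

By (G3) and Deligne's theorem, the $t_{\rho,\nu}$ are asymptotically orthonormal
as $\nu\to\infty$. Hence $a_\rho(\nu)=O(\Theta^\nu)$ along this progression. Group
the terms of $a_\rho$ by the value of $\lambda^M$. Each group with
$|\lambda|>\Theta$ must cancel on the whole progression, including $\nu=1$. So
$|a_\rho(1)|\ll\Theta$, and $|t_1|\ll\Theta$ on $\bV^F$.
\end{proof}

In the next two propositions, $\bY\subseteq\bG$ is bounded, closed, irreducible
and $F$-stable, of dimension $d$, and $S\subseteq Y$ is intersecting with
$|S|\ge Q^{-1/10}|B|$. By Lemma~\ref{count}(a) and \eqref{sign},
\begin{equation}\label{clique}
\E_{x,y\in S}\,\sigma(x^{-1}y)=1-o(1).
\end{equation}
In particular $x^{-1}\bY\not\subseteq\Delta$ for general $x\in\bY$.

\subsection{Subvarieties of dimension greater than $b$}

\begin{proposition}\label{descend}
Fix $\varepsilon>0$. If $d>b$, then some bounded proper closed subset of $\bY$
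contains at least $Q^{-\varepsilon}|S|$ elements of $S$.
\end{proposition}
\begin{proof}
\emph{Step 1: ramification.} In line 5 let $\bJ$ be the kernel of the highest
root on $\bB$, and otherwise let $\bJ=\bU$. Then $\bJ\subseteq\Delta$ is
$F$-stable and normal of codimension $c$ in $\bB$. On $I=\bY\times\cB$ consider
the three maps sending $(y,i)$ to
\[
(i,yi),\qquad(i,y\bU_i),\qquad(i,y\bJ_i).
\]
The last two have targets of dimensions $2N+r$ and $2N+c$. A dominant morphism
becomes generically smooth after a purely inseparable base change and reduction,
and these operations preserve the unibranch property. So there is a bounded,
smooth, dense open $I^\circ\subseteq I$ with the following property for each of
the three maps: the fibre product of $I^\circ$ with any smooth variety over the
closure of the image is unibranch.

Hence exactly one component $\bD$ of
\[
\{(x,y,i)\in\bY^2\times\cB\mid x^{-1}y\in\bJ_i\}
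\]
meets the set of points $(x,x,i)$ with $(x,i)\in I^\circ$. It is $F$-stable, of
dimension at least $2d-c$. Over the generic point of $I^\circ$, the part of $\bD$
with $(y,i)\in I^\circ$ is connected and unibranch and has a rational point, so
it is geometrically irreducible. Therefore so is the generic fibre of the first
projection $\bD\to\bY$.

We claim that $x^{-1}y$ is regular at a general point of $\bD$. Let
$(x,i)\in I^\circ$ be $F$-fixed. The unique component of $\bY\cap x\bU_i$ through
$x$ is $F$-stable, has dimension at least $d-b\ge1$, and gives points of $\bD$. In
all we get $\gg|Y|nQ^{d-b}\gg|Y|^2/|K|$ pairs with $x^{-1}y\ne1$ unipotent. By
Lemma~\ref{count}(b) some of these are regular, which proves the claim.

Let $\bZ(x)$ be the image in $\bY$ of the fibre $\bD_x$. A regular element lies
in finitely many Borel subgroups. So Lemma~\ref{ram} gives a bounded, $F$-stable,
dense open $\bX\subseteq\bY$ such that, for $x\in\bX$:
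\begin{itemize}
\item $x^{-1}\bY\not\subseteq\Delta$;
\item $\bZ(x)\subseteq x\Delta$ is irreducible, of dimension at least $d-c$;
\item $L_x$ is ramified at a dense set of points of $\bZ(x)$.
\end{itemize}
If $x\in X$, then $\bZ(x)$ is $F$-stable.

\emph{Step 2: moments.} Suppose that $x_1,\dots,x_{2s}\in X$ and that
$\bigotimes L_{x_a}$ is trivial. Then for each $a$ there is $f(a)\ne a$ with
$\bZ(x_a)\subseteq x_{f(a)}\Delta$. Given $x_{f(a)}$, there are $O(1)$ choices for
$\bZ(x_a)$, by (G1) and (G2). This variety has $\gg Q^{d-c}\gg|B|$ fixed points.
So, given it, Lemma~\ref{count}(a) leaves $O(Q^{2b-d-c})$ choices for $x_a$. The
map $f$ has at most $s$ cycles, and we choose one $x_a$ freely in each. Thus there
are $O(Q^{s(2b-c)})$ such tuples.

Take $k=4sd$. Expanding and using \eqref{cancel}, we get
\[
\sum_vt_1(v)^{2s}=\sum_{x_1,\dots,x_{2s}}
\Bigl(\sum_{y\in Y}\prod_a\sigma(x_a^{-1}y)\Bigr)^k
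\ll Q^{s(2b-c)+dk}+Q^{2sd+k(d-1/2)}.
\]
The second term is $Q^{dk}$. The same argument applies to $F^\nu$ for every odd
$\nu$. Lemma~\ref{strat}, with $\tau=b-1/2$ and $\gamma=s/2$, gives
$|t_1|\ll Q^{b-1/4}$ outside a bounded closed set of codimension at least $s/2$.

\emph{Step 3: conclusion.} Suppose that the proposition fails. Then a bounded
closed subset of $\bY^k$ of codimension at least $\gamma$ contains a proportion
$O(Q^{-\varepsilon\gamma/d})$ of $S^k$. This follows by induction on $k$: all
fibres over the first coordinate have codimension at least $\gamma-d$, and those
outside a bounded proper closed subset of $\bY$ have codimension at least
$\gamma$. Choose $s\ge2d^2/\varepsilon$. As $|t_1|\ll Q^d$ everywhere, we obtain
$\E_{S^k}t_1\ll Q^{b-1/4}$. But $k$ is even and almost all of $S$ lies in $X$, so
\eqref{clique} gives
\[
\E_{S^k}t_1=\sum_{x\in X}\bigl(\E_{y\in S}\,\sigma(x^{-1}y)\bigr)^k
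\ge(1-o(1))|S|\gg Q^{b-1/10},
\]
a contradiction.
\end{proof}

\subsection{Subvarieties of dimension $b$}
Let $\mathfrak g$ be the Lie algebra of $\bG$. Nilpotence refers to a faithful
representation. We need the following bound, as in~\cite{DKK}.

\begin{lemma}\label{nil}
Let $\mathfrak m\subseteq\mathfrak g$ be a $\bK$-stable subspace whose roots form
$h$ opposite pairs. A subspace of $\mathfrak m$ consisting of nilpotent elements
has dimension at most $h$.
\end{lemma}
\begin{proof}
By Borel's fixed point theorem we may assume that the subspace is $\bK$-stable.
It then meets $\operatorname{Lie}\bK$ trivially. It does not contain two opposite
root spaces, since the corresponding root groups generate a copy of $\SL_2$.
\end{proof}

\begin{proposition}\label{borel}
If $d=b$, then $\bY=y\bB_i$ for some $y\in\tT$ and $i\in\Omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: the general $L_x$ are isomorphic.} For fixed $x_0$, the set
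$\{x\in\bY\mid L_x\cong L_{x_0}\}$ is bounded and constructible, being defined by
the reducibility of a double cover. Suppose that it is never dense. Let
$M=(\sigma(x^{-1}y))_{x,y\in Y}$. By \eqref{cancel}, the absolute row sums of
$MM^{\mathsf T}$ are $O(Q^{2b-1/2})$. So $M$ has operator norm $O(Q^{b-1/4})$,
contrary to \eqref{clique}.

Hence all $L_x$ are isomorphic for $x$ in a bounded, smooth, dense open
$\bX\subseteq\bY$. For $x\in\bX$ and general $x'$, the sheaf $L_{x'}$ is lisse at
$x$. So $L_x$ is unramified at $x$.

\emph{Step 2: local structure.} Let $x\in\bX$, and let $\mathcal O$ be the strict
henselisation of $\bY$ at $x$, with maximal ideal $\mathfrak n$. Put
$\fy=T_1(x^{-1}\bY)\subseteq\mathfrak g$. We claim that, after shrinking $\bX$,
the map $y\mapsto\pi(x^{-1}y)$ lifts to
$t\colon\operatorname{Spec}\mathcal O\to\bK$.

The local monodromy lies in $W^+$ by Step 1, which settles line 4. If $r=2$, a
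non-trivial element of $W^+$ has finitely many fixed points on $\bK$. So it can
lie in the inertia group of a divisor through $x$ only if $\pi(x^{-1}y)=\pi(1)$
on that divisor. By purity of the branch locus, the lift exists unless there is
such a divisor. Its tangent cone would be a hypersurface of $\fy$ consisting of
nilpotent elements. We exclude this.

In line 5, let $e_1,e_2,e_3\in\mathcal O$ be the elementary symmetric functions
of the eigenvalues of $x^{-1}y-1$. Then $e_j\in\mathfrak n^j$ and
$e_1=-e_2-e_3$. Let $f_2,f_3$ be the forms of degrees $2,3$ on $\fy$ given by
$e_2,e_3$. Here $\dim\fy=5$, and a subspace of $\mathfrak{sl}_3$ that is totally
isotropic for the trace form has dimension at most $4$. So $f_2\ne0$. By
Lemma~\ref{nil} the hypersurface contains no hyperplane. Hence $f_2$ is
irreducible and $f_3=f_2l$ with $l$ linear. As the monodromy lies in $W^+$, the
quadratic resolvent
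\[
\xi^2-(e_1e_2-3e_3)\xi+(e_2^3+e_1^3e_3-6e_1e_2e_3+9e_3^2)
\]
has a root in $\mathcal O$, necessarily in $\mathfrak n^3$. Its cubic part $h$
satisfies $h^2+3f_3h+f_2^3+9f_3^2=0$. So $h=f_2l'$ with $l'$ linear, and
$-f_2=l'^2+3ll'+9l^2$ is reducible, a contradiction.

In lines 6 and 7, write $q=p^{2a+1}$ and $F=F_0^{2a+1}$, where $F_0^2$ is the
Frobenius map over $\mathbb F_p$. The ideal $\mathfrak i=\ker dF_0$ contains
$dF_0(\mathfrak g)$, and its roots are the $N$ short roots. By (G2), $F_0$ has
degree $p^{b/2}$ on $\bY$. It is purely inseparable of exponent one, so for
general $x$ both $\fy\cap\mathfrak i$ and $dF_0(\fy)$ have dimension
$b/2=N/2+1$. By Lemma~\ref{nil}, neither consists of nilpotent elements. A
component of our hypersurface is then a component of the preimage of a proper
closed subset of $dF_0(\fy)$. It contains $0$, so it contains
$\fy\cap\mathfrak i$, a contradiction. This proves the claim.

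The elements $x^{-1}y-1$ and $t(y)-1$ have the same characteristic polynomial. On
taking leading terms, so do $\xi$ and $dt(\xi)$ for $\xi\in\fy$. Thus $\ker dt$
consists of nilpotent elements and has dimension at most $N$. So $t$ is smooth.
Therefore the reduced variety $\{y\in\bY\mid x^{-1}y\text{ is unipotent}\}$ is
smooth of dimension $N$ at $x$. Let $\bZ_x$ be its component through $x$, which is
$F$-stable if $x\in X$. The map $\bK\to\bK/W$ is given by the fundamental
characters, so its differential at $1$ is zero. Hence
\begin{equation}\label{tang}
d\pi\text{ vanishes on }T_{x^{-1}y}(x^{-1}\bY)
\text{ for all $y\in\bZ_x$ that are smooth on $\bY$.}
\end{equation}

\emph{Step 3: cosets of unipotent groups.} Call $(x,y)$ \emph{good} if $x\in X$,
the point $y\in\bZ_x^F$ is smooth on $\bY$, and $z=x^{-1}y$ is regular. By
Lemma~\ref{count}(b), all but $o(|Y|n)$ of the pairs with $x\in X$ and
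$y\in\bZ_x^F$ are good. The \emph{base} of a good pair is the unique point
$j\in\Omega$ fixed by $z$. We claim that, for given $y$, at most $1,1,2,q+2$
bases occur in lines $4,5,6,7$ respectively.

Let $\mathcal N\subseteq\mathfrak g^*$ be the annihilator of $T_1(y^{-1}\bY)$, so
$\dim\mathcal N=N$. Let $E_z\subseteq\mathfrak g^*$ be the image of the dual of
$d\pi_z$, translated on the left to $1$. It has dimension $r$ and is fixed
pointwise by $z$. It lies in $\mathcal N$ by \eqref{tang}. It annihilates
$\operatorname{Lie}\bB_j$, because $\pi|_{\bB_j}$ factors through $\bK$. So spaces
$E_z$ with different bases meet trivially. This settles lines 4 and 5, where
$N<2r$.

In lines 6 and 7, $\mathfrak g^*$ has two non-trivial composition factors. Both
are twists, by powers of $F_0$, of the natural module of dimension $4$ or $7$, and
$z$ has a single Jordan block on each (see~\cite{La} for $G_2$). The annihilator
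of $\operatorname{Lie}\bB_j$ has no zero weight. So the associated graded space
of $E_z$ consists of the $\bB_j$-stable line in each of these two factors. In one
of them the graded piece of $\mathcal N$ has dimension at most $N/2$. The stable
lines for $j\in\Omega$ are the points of the Suzuki--Tits or Ree--Tits ovoid.
They are $\mathbb F_q$-rational and no three are collinear. So a projective line
contains at most $2$ of them and a plane at most $q+2$. This proves the claim.

Discard a good pair with base $j$ if every component of $\bY\cap y\bU_j$ through
$x$ has dimension at most $N/2$. For given $y$ and $j$ this discards
$O(Q^{\lfloor N/2\rfloor})$ pairs, hence $O(|Y|Q^{N-1})$ in all. For given $x$,
the remaining pairs have the same base. Indeed, two subvarieties of $\bZ_x$ of
dimension greater than $N/2$ through its smooth point $x$ meet in positive
dimension, whereas $\bU_j\cap\bU_{j'}=1$ for distinct $j,j'\in\Omega$.

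So for most $x\in X$, some coset $x\bU_j$ with $j\in\Omega$ contains at least
$n/2$ points of $Y$, and therefore lies in $\bY$. Call such cosets \emph{full}.
There are $\gg|K|$ full cosets, each meets $\bX$, and two of them share at most
one point.

\emph{Step 4: conclusion.} Suppose that $\bY\ne y\bB_j$ for every full coset
$y\bU_j$. Then each $y\bB_j$ meets $\bY$ in a proper closed subset.

In line 4 fix a full coset $y\bU_j$. For $x\in\bX\setminus y\bB_j$, the function
$f(u)=\tr(x^{-1}yu)$ on $\bU_j\cong\mathbb A^1$ is affine and non-constant. The
double cover $\lambda^2-f\lambda+1=0$ determines $f$ up to sign: for odd $p$ it
is branched where $f=\pm2$, and for $p=2$ its Artin--Schreier class is $1/f$. By
Step 1, the trace and one off-diagonal entry of $x^{-1}y$ take finitely many
values. This confines $x$ to a curve, although $b=2$.

In lines 5--7 choose $x_0\in X$ lying outside $y\bB_j$ for $\gg|K|$ full cosets
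$y\bU_j$. By Lemmas~\ref{count}(c) and~\ref{ram}, the restriction of $L_{x_0}$ to
each of these cosets is ramified at $\gg n/q$ points of $\tT$. Let $E$ be the set
of all these points. The cosets pairwise share at most one point and
$|K|\ll n/q$, so $|E|\gg|K|n/q\gg|B|/q$.

If $x\in X$, $e\in E$ and $x^{-1}e\notin\Delta$, then $L_x$ is lisse at $e$. It
agrees with $L_{x_0}$ at the generic point of the relevant coset, which is a
smooth point of $\bY$. This contradicts ramification at $e$. So
$E^{-1}X\subseteq\Delta$ and $|E||X|\gg|B|^2/q$, contrary to
Lemma~\ref{count}(a).
\end{proof}

\subsection{Properties (A) and (B)}

\begin{proposition}
Property \textup{(A)} holds in lines $4$--$7$.
\end{proposition}
\begin{proof}
Put $\varepsilon=1/400$ and $\eta=\varepsilon/7$, and lift $S$ to $\tT$. Then
$|S|\ge Q^{-\varepsilon}|B|$. Start with $\bY=\bG$, and apply
Proposition~\ref{descend} and (G1) at most $N\le6$ times. We reach a bounded
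irreducible $F$-stable $\bY$ of dimension at most $b$ that contains
$\gg Q^{-7\varepsilon}|B|$ elements of $S$. Its dimension must equal $b$, and
Proposition~\ref{borel} shows that it gives a canonical set.
\end{proof}

\begin{proposition}
Property \textup{(B)} holds in lines $4$--$7$.
\end{proposition}
\begin{proof}
Use \eqref{norm}, with $K$ fixing $\alpha$ and $\beta$. By symmetry, for $k\in K$
the sets $N_C(gu)$ and $N_C(gkuk^{-1})$ are equally far from $N_C(g)$. If $u$ does
not centralise the image of $K$ in $T$, the triangle inequality lets us replace
$g,g'$ by two distinct elements $gu,gkuk^{-1}$ of one coset of $T$. If it does,
then $u$ is a diagonal automorphism, induced by an element of $\bK$. So we may
assume that $u$ is represented in $\tT$ or in $\bK$.

Let $\bC=\{z\in\bG\mid z\alpha=\beta\}$. If $L$ and its pull-back under
$z\mapsto u^{-1}z$ are not isomorphic on $\bC$, then, as in \eqref{cancel},
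$\psi(z)$ and $\psi(u^{-1}z)$ have opposite signs on a proportion $1/2-o(1)$ of
$\bC^F$. This gives (B). We assume that they are isomorphic and show that $u$ is
central, which contradicts $g\ne g'$.

In line 4, Step 4 above gives $\tr(u^{-1}z)=\pm\tr z$ on $\bC$. So $u^{-1}\mp1$
is a multiple of the projection onto $\alpha$ along $\beta$, and $\det u=1$ gives
$u=\pm1$.

In lines 5--7 let $\Gamma$ be the group of $(b_1,b_2)\in B_\beta\times B_\alpha$
for which $z\mapsto b_1zb_2^{-1}$ preserves the isomorphism class of $L|_{\bC}$.
It contains the diagonal copy of $K$. If $u\in\tT$, then $u\alpha\ne\beta$ lets us
write $u=b_1^{-1}b_2$, and $(b_1,b_2)\in\Gamma$.

For $l\in\cB$ opposite to $\alpha$ and $\beta$, let $z_l$ be the unique element of
$\bU_l\cap\bC$; it depends morphically on $l$. By $2$-transitivity, $z_l$ is
regular for all but $O(n/q)$ points $l\in\Omega$. By Lemma~\ref{ram}, $L|_{\bC}$
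is ramified at these $z_l$. A bounded proper closed subset of $\cB$ has $o(n)$
fixed points, so
\begin{equation}\label{test}
b_1z_lb_2^{-1}\in\Delta\qquad\text{for all $l$ and all }(b_1,b_2)\in\Gamma.
\end{equation}
In the same way $z_lu^{-1}\in\Delta$ for all $l$ if $u\in\bK$.

We claim that $\Gamma_0=\Gamma\cap(U_\beta\times U_\alpha)$ is trivial. The
subgroup $\mathbb F_q^*$ of $K$ acts on the factors of $U_\alpha$ with exponents
that are sums of at most three powers of $p$, and on those of $U_\beta$ with the
negatives of these. For large $q$, no sum of at most six powers of $p$ is
divisible by $q-1$. So $U_\alpha$ and $U_\beta$ have no common $K$-composition
factor. By Goursat's lemma, $\Gamma_0$ is a product of two $K$-invariant
subgroups. A non-trivial $K$-invariant subgroup of $U$ contains $Z(U)$ or, in line
7, $C_U(\iota)$, where $\iota$ is the involution of $K$.

In the first case \eqref{test} and $2$-transitivity give $zv\in\Delta$ whenever
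$i\in\Omega$, $v\in Z(U_i)$ and $z\in\tT\setminus B_i$ is unipotent. This
contradicts Lemma~\ref{count}(a), with $E=\bigcup_iZ(U_i)$ and $Z=\bigcup_iU_i$.
In the second case recall that $C_T(\iota)=\langle\iota\rangle\times\PSL_2(q)$,
and take $z_l$ in this $\PSL_2(q)$. Then $z_lC_U(\iota)$ contains elements of
every trace, contrary to \eqref{test}. This proves the claim.

So $\Gamma$ is abelian. It centralises the diagonal copy of $K$, and hence lies in
$K\times K$. Thus in every case $t=u^{-1}$ lies in $\bK$, and $z_lt\in\Delta$ for
all $l$. In lines 6 and 7 we have $t\in K$. Suppose that $t$ is not central. In
matrices, take $\bB_\alpha$ upper triangular, $\bB_\beta$ lower triangular and
$t=\operatorname{diag}(t_i)$.

\emph{Line 5.} For each $a$ with $a^{q+1}=1$, the proof of Lemma~\ref{count}(c)
gives $z\in\bC^F$ of trace $3$, hence unipotent, with $z_{22}=a$. Then
\[
\pi(zt)=\bigl(\tr zt,\ \tr(zt)^{-1}\bigr)=
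\bigl(3t_3+(t_2-t_3)a,\ 3t_1^{-1}+(t_2^{-1}-t_1^{-1})a^{-1}\bigr).
\]
So $\pi(\Delta)$ contains a line, or a hyperbola centred at $(3t_3,3t_1^{-1})$.
But $\pi(\Delta)$ is the curve $x^2y^2-4x^3-4y^3+18xy=27$. This is an irreducible
quartic for odd $p$, and is $xy=1$ for $p=2$, a contradiction.

\emph{Line 6.} Take a regular $z=z_l\in\tT$. Then $z_{11}=z_{22}=0$, and $\tr z=0$
gives $z_{33}=z_{44}$. As $z^2$ fixes only $l$, we have $z\beta\ne\alpha$, so
$z_{44}\ne0$. Hence $\tr(zt)=z_{44}(t_3+t_4)\ne0$. But all elements of
$\tT\cap\Delta$ are unipotent and have trace zero.

\emph{Line 7.} Take $z_l$ in the subgroup $\PSL_2(q)$ above. If $t\ne\iota$, the
$\PSL_2(q)$-component of $z_lt$ has trace $\pm2\kappa$ with $\kappa\ne0,\pm1$, so
$z_lt\notin\Delta$. Thus $t=\iota$, and $\pi(z_l\iota)=\pi(\iota)$ for this $l$.
Now $\pi$ takes only two values on $\tT\cap\Delta$, so $l\mapsto\pi(z_l\iota)$ is
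constant. Hence $z_l\iota$ always has even order.

Choose a subgroup $\Ree(3)\cong\SL_2(8){:}3$ whose $2$-transitive orbit of length
$28$ contains $\alpha$ and $\beta$. Then $\iota\in\SL_2(8)$, and some $z_l$ is an
element of order $9$ in $\SL_2(8)$. Elements of even order in $\SL_2(8)$ are
involutions, so $\iota$ inverts $z_l$ and therefore fixes $l$. By the uniqueness
of $z_l$, it then centralises $z_l$. This is a contradiction.
\end{proof}

\section{Alternating, linear and symplectic groups: lines 1--3 of
Table~\ref{tab}}\label{large}

In line 3, $\Omega$ is the set of quadratic forms of one type that polarise to
the symplectic form on $\mathbb F_2^{2m}$. Let $1+\psi'$ be the permutation
character on the forms of the other type, and let $\Lambda^+$ be the union of
$\Omega$ and the set of non-zero vectors. In lines 1 and 2 let
$\Lambda^+=\Lambda$. Then $|\Lambda^+|\ll n$, and (F3) holds for $\Lambda^+$. Its
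permutation character $\pi^+$ is $1+\psi$, $2+2\psi$ or $2+2\psi+\psi'$ in the
three lines.

Call the following irreducible characters of $T$ \emph{small}:
\begin{description}
\item[Line 1] $\psi$.
\item[Line 2] $\psi$ and the $\Ind_H^T\lambda$ with $\lambda\ne1$ linear.
\item[Line 3] $\psi$, $\psi'$, and the three constituents of the characters
induced from the sign characters of $\mathrm O^\pm_{2m}(2)$.
\end{description}
They have degree $\gg n$. Call the other non-principal irreducible characters
\emph{large}. Their degrees are $\gg n^2$ in lines 1 and 3, and
$\gg nq^{\max(1,m-3)}$ in line 2; see \cite{GT,SF,TZ} and
\cite[Sections 8 and 9]{MST}.

\begin{lemma}\label{mult}
A large $\chi$ satisfies $\chi(1)\gg n^{4/3}$ and
$\langle\psi^2,\chi\rangle/\chi(1)\ll n^{-7/6}$. A small $\chi$ satisfies
$\langle\psi^2,\chi\rangle=\langle\pi^+,\chi\rangle$.
\end{lemma}
\begin{proof}
The number of orbits on $\Omega^4$ bounds $\langle\psi^2,\chi\rangle^2$. It is
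$O(1)$ in lines 1 and 3, and $O(q)$ in line 2. This gives the first assertion.

There are $5$, $6$, $6$ orbits on $\Omega^3$, so
$\langle\psi^2,\psi\rangle=1,2,2$. In line 3, Witt's theorem gives three orbits on
the triples made of two forms in $\Omega$ and one of the other type. So
$\langle\psi^2,\psi'\rangle=1$. Each remaining small character lies in a character
induced from a linear character that is non-trivial on every three-point
stabiliser. Indeed, in line 2 such a stabiliser induces all scalars on the first
point, and in line 3 any three forms are preserved by a common transvection. By
Mackey's formula these characters do not occur in $(1+\psi)^2$.
\end{proof}

\begin{proposition}
Property \textup{(A)} holds in lines $1$--$3$.
\end{proposition}
\begin{proof}
Let $|S|=a|T|/n$ with $a\ge n^{-1/100}$. Let $\rho$ be a real orthogonal
representation affording $\psi$, and put $A=\widehat S(\psi)$.

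Let $w=1+\sum_{\chi\ne1}w_\chi\chi$ be a class function supported on $\cD$. By
\eqref{pars},
\begin{equation}\label{ratio}
0=1+\sum_{\chi\ne1}w_\chi\|\widehat S(\chi)\|^2 .
\end{equation}
In lines 1 and 2 take $w=1_{\cD}/\delta_1$. Then $w_\psi=-1$, the other small
characters have $w_\chi=0$, and all $w_\chi$ are $O(1)$. In line 3 we use an
element $x_m$ from \cite[Section 9]{MST}. It has no eigenvalue $1$, its
centraliser has order $2^m\pm1$, and $\psi(x_m)=-1$; the other small characters
take the value $0$ or $1$ on it. Let $w$ be the normalised indicator of its class,
so that $w_\chi=\overline{\chi(x_m)}\ll n^{1/4}$. In each line the large
characters contribute $o(1)$ to \eqref{ratio}, by \eqref{pars}. Hence
$\|A\|^2\ge1/2$.

Choose unit vectors $v_x$, for $x\in\Lambda^+$, with $\rho(g)v_x=v_{gx}$. By
Schur's lemma $\sum_x\langle v,v_x\rangle^2\ll\|v\|^2$ for every $v$. With (F3)
this gives $|\langle v_x,v_y\rangle|\ll n^{-1/4}$ for $x\ne y$. Let $\Phi$ be the
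map from the permutation module on $\Lambda^+$ that sends $x$ to $v_x\otimes v_x$.
Then
\[
\|\Phi^*\Phi-1\|^2=\sum_{x\ne y}\langle v_x,v_y\rangle^4\ll n^{1/2}.
\]
On a small isotypic component, each eigenvalue of $\Phi^*\Phi$ has multiplicity
$\gg n$, and so equals $1+o(1)$. By Lemma~\ref{mult}, $\Phi$ maps these components
onto the small components of $\rho\otimes\rho$. Let $\Pi$ project onto the latter,
and put $\mu=\max_{x,y}|\langle Av_x,v_y\rangle|$. Then
\[
\|\Pi(A\otimes A)\Pi\|^2\ll\|\Phi^*(A\otimes A)\Phi\|^2
=\sum_{x,y}\langle Av_x,v_y\rangle^4\ll\mu^2\|A\|^2 .
\]

Let $h(g)=\langle A,\rho(g)\rangle$, so that $\E_Sh=\|A\|^2$ and
$\E_Th^2=\|A\|^2/(n-1)$. We have
$h(g)^2=\langle A\otimes A,(\rho\otimes\rho)(g)\rangle$. By Schur orthogonality,
the $\chi$-component of $h^2$ has mean square at most
$\langle\psi^2,\chi\rangle/\chi(1)$ times the squared norm of the diagonal
$\chi$-block of $A\otimes A$. Summing over $\chi$ gives
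\[
\frac an\|A\|^8\le\E_Th^4\ll n^{-7/6}\|A\|^4+n^{-1}\mu^2\|A\|^2 .
\]
So $\mu\gg\sqrt a$. But $\langle Av_x,v_y\rangle$ differs by $O(n^{-1/4})$ from
the proportion of $s\in S$ with $sx=y$. Hence, for some $x,y\in\Lambda^+$, there
are $\gg a^{3/2}|T|/n$ elements of $S$ mapping $x$ to $y$. This proves (A), unless
we are in line 3 and $x$ is a vector.

In that case, translating gives an intersecting subset of
$T_x\cong2^{2m-1}{:}\Sp_{2m-2}(2)$ of density $\gg a^{3/2}$. The orbits of $T_x$
on the non-trivial characters of its normal $2$-subgroup have lengths $4^{m-1}-1$
and $2^{m-2}(2^{m-1}\pm1)$. With the degree bound for $\Sp_{2m-2}(2)$, this shows
that all non-principal irreducible characters of $T_x$ have degree $\gg n$.

Take an element of $\Sp_4(2)\cong\Sym(6)$ of cycle type $(4,2)$ on the six forms
of minus type, and form its orthogonal sum with $x_{m-2}$. The first summand fixes
only forms of plus type, so the sum is a derangement on $\Omega$. It fixes a
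non-zero vector, which we may take to be $x$, and its centraliser has order
$O(2^m)$. Apply \eqref{ratio} in $T_x$ to its class. This gives
$1\ll n^{1/4}/(na^{3/2})$, a contradiction.
\end{proof}

\begin{proposition}
Property \textup{(B)} holds in lines $1$--$3$.
\end{proposition}
\begin{proof}
Use \eqref{norm}. Let $z$ be uniform in $T\cap C(\alpha,\beta)$, and let
$w=1_{\cD}/\delta_1$ on $T$. The mean of $\fix^2$ on $u^{-1}T$ is $2$, and
$u^{-1}\beta\ne\alpha$. So $2$-transitivity gives
$\E\fix(u^{-1}z)^2\le2n/(n-1)$. By the Cauchy--Schwarz inequality it suffices to
prove that $\E\,w(z)\fix(u^{-1}z)\gg1$. For $\gamma\ne\alpha$ and
$\gamma'\ne\beta$, write $\E_{\gamma,\gamma'}$ for the mean conditional on
$z\gamma=\gamma'$. We need $\E_{\gamma,u\gamma}w\gg1$ for $\gg n$ points $\gamma$.

Regard $\E_{\gamma,\gamma'}\chi$ as a function of
$(\alpha,\gamma,\beta,\gamma')$, for the moment allowing $\alpha=\beta$. By Schur
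orthogonality these functions are orthogonal, with mean squares
$\langle\Ind_K^T1,\chi\rangle/\chi(1)$. Let $w'$ be the part of $w$ on the large
characters. By Lemma~\ref{mult} and $2$-transitivity,
$\sum_{\gamma,\gamma'}|\E_{\gamma,\gamma'}w'|^2\ll n^{5/6}$ for our fixed
$\alpha,\beta$. Small characters other than $\psi,\psi'$ do not occur in
$\Ind_K^T1$. So for all but $o(n)$ points $\gamma$,
\begin{equation}\label{cond}
\E_{\gamma,u\gamma}w=1-\E_{\gamma,u\gamma}\psi
+w_{\psi'}\E_{\gamma,u\gamma}\psi'+o(1),
\end{equation}
where the term in $\psi'$ appears only in line 3. The conditional mean number of
fixed points is $\sum_O|O\cap zO|/|O|$, summed over the orbits $O$ of
$T_{\alpha\gamma}$. We now assume that $u\gamma\ne\gamma$.

\emph{Line 1.} Here $\E_{\gamma,u\gamma}\psi\le0$, and $u$ moves at least $n/2$
points.

\emph{Line 2.} Take $\gamma$ off the line through $\alpha$ and $\beta$. The lines
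$\langle\alpha,\gamma\rangle$ and $\langle\beta,u\gamma\rangle$ are distinct, so
$\E_{\gamma,u\gamma}\psi\le1/(q-1)$. A non-trivial collineation moves $\gg n$
points, so this settles $q\ge3$. For $q=2$ we have
$\E_{\gamma,u\gamma}\psi\le0$ unless $u\gamma=\gamma+\alpha+\beta$. The vectors
with $(u-1)\gamma\in\langle\alpha+\beta\rangle$ form a subspace, and we are done
if it is proper. Otherwise $u\alpha\ne\beta$ forces $u\alpha=\alpha$. Then
$u\in R$, contrary to $g'\notin[g]_C$.

\emph{Line 3.} The difference of two forms is $(v,\cdot)^2$ for a unique vector
$v$. Let $v$ and $v'$ correspond to $\alpha+\gamma$ and $\beta+u\gamma$. By Witt's
theorem, the $T_{\alpha\gamma}$-orbit of a form other than $\alpha,\gamma$ is
determined by its type and its value at $v$. If $v\ne v'$, each pair of values at
$v,v'$ is taken by a proportion $1/4+o(1)$ of the forms of either type. Then both
conditional means on the right of \eqref{cond} are $o(1)$.

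The forms with $u\gamma+\gamma\in\{0,\alpha+\beta\}$ make up an affine subspace of
the space of all forms. If it is proper, it contains at most $(1/2+o(1))n$ points
of $\Omega$, and we are done. Otherwise $u\alpha=\alpha$, and $u$ is the
transvection whose centre corresponds to $\alpha+\beta$. But that transvection
interchanges $\alpha$ and $\beta$, a contradiction.
\end{proof}

Properties (A) and (B) now hold in every line of Table~\ref{tab}. By
Section~\ref{red}, Theorems~\ref{main} and~\ref{stab} follow.

\end{document}
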